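\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\cl}{\mathbf c}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\BB}{\mathbb B}
\newcommand{\Ahat}{\widehat A}
\newcommand{\heta}{\widehat\eta}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\re}{Re}

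\begin{document}
\title{Index Theory for Fibred Cusps\\ with Jumping Vertical Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vaillant's index theorem for the Dirac operator $D$ on a manifold $X$ with a
fibred cusp requires the kernels of the vertical Dirac operators to form a
vector bundle over the base $Y$. We show that this requirement cannot simply be
dropped: there is a twisted Dirac operator in dimension four whose vertical
kernel jumps at a single point and whose $L^2$-index is infinite.

We then allow the kernel to jump nondegenerately along a submanifold
$\Sigma\subset Y$ of any codimension. A Dirac type operator $D_\Sigma$ on
$\Sigma$ determines the essential spectrum of $D$, and
$$\ind_{\rm ext}(D)=\int_X\Ahat(X)\ch(E)-\int_Y\Ahat(Y)\,\heta-\cs(\Sigma)
-\tfrac12\eta(D_\Sigma),$$
where $\cs(\Sigma)$ is a Chern--Simons integral over $\Sigma$. Vaillant's
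formula is the case $\Sigma=Y$. Our hypothesis holds for an open dense set of
connections when $\dim X=4$, and in all dimensions when the fibre is a circle
and $E$ is a line bundle.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $X$ be a complete spin manifold of even dimension which, outside a compact
set, is a fibred cusp
$$[0,\infty[_r\times M,\qquad g=dr^2+\phi^*g_Y+e^{-2r}g_Z .$$
Here $\phi:M\to Y$ is a fibre bundle whose base $Y$ and fibre $Z$ are closed
connected spin manifolds. Let $D$ be the Dirac operator twisted by a Hermitian
bundle $E$ whose connection, on the cusp, is pulled back from $M$. Extending
work of M\"uller \cite{Mu}, Vaillant \cite{V} computed the extended $L^2$-index
of $D$. He assumed that the kernels of the vertical Dirac operators $D^V_y$,
$y\in Y$, form a vector bundle, and he set the general case aside.

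Later work keeps this assumption or restores it by a perturbation. Moroianu
\cite{Mo} and Leichtnam, Mazzeo and Piazza \cite{LMP} treat the conformally
related fibred boundary metrics. Albin and Rochon \cite{AR} treat families.
They also admit other vertical kernels, by adding a smoothing operator that
makes $D^V$ invertible. This changes $D$, and it is possible only if the index
class of $D^V$ vanishes. See \cite{GSV} for a recent survey. We know of no index
theorem for $D$ itself when the kernel jumps. Yet jumps can be forced by
topology. Take $T^3\to T^2$ and a line bundle of degree one on the torus
spanned by the fibre and a circle in the base. For every connection, $D^V$ has
nonzero spectral flow around that circle.

The statement one would like is Vaillant's theorem with the assumption deleted.
We show that this statement is false, and we prove an index theorem for the
jumps that occur generically in low dimensions.

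\smallskip
Let us first look at the structure of the problem. On the cusp,
$$D^+=\cl(dr)(\partial_r-A_{e^r}),\qquad A_t=D^H+tD^V+t^{-1}T,$$
where $D^H$ is a horizontal Dirac operator and $T$ is bounded. Thus $D^V$ acts
as an exponentially growing mass, and sections of bounded energy concentrate on
$$\Sigma=\{y\in Y\mid \ker D^V_y\neq0\}.$$
We call the vertical family \emph{regular} if $\Sigma$ is a submanifold and the
small eigenvalues of $D^V$ leave zero linearly and at a common rate in the
normal directions, subject to a parity condition
(Definition~\ref{regular}). Vaillant's assumption is the case $\Sigma=Y$ or
$\Sigma=\emptyset$. In Chapter~1 we attach to a regular family a Dirac type
operator $D_\Sigma$. We also show that regularity holds for an open dense set
of connections if $\dim X=4$, or if $Z=S^1$ and $E$ is a line bundle.

Chapter~2 shows that $A_t$ tends to $D_\Sigma$ in the resolvent sense, and that
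a similar statement holds on the whole cusp. It follows that
$$\spec_{\rm ess}(D)=\{\lambda\in\RR\mid|\lambda|\geq\min|\spec D_\Sigma|\}.$$
In Chapter~3 we compute the limit of the eta invariants of $A_t$. The outcome
is Theorem~\ref{index}: for every $\delta\notin\spec D_\Sigma$, the operator
$D^+$ is Fredholm on $e^{\delta r}L^2$, with index
$$\ind_\delta(D)=\int_X\Ahat(X)\ch(E)-\int_Y\Ahat(Y)\,\heta-\cs(\Sigma)
-\xi_\delta(D_\Sigma).$$
Here $\heta$ is the Bismut--Cheeger eta form, whose integral is understood as a
limit of truncations, and $\xi_\delta$ is a shifted eta invariant. Averaging
over small weights $\pm\delta$ gives the formula in the abstract.

Chapter~4 contains the counterexample, Theorem~\ref{infinite}. There
$X=\RR^2\times T^2$, $E$ is a line bundle with a smooth connection, and
$\Sigma$ is one point. The space $\ker_{L^2}D^+$ has infinite dimension, while
$\ker_{L^2}D^-$ has finite dimension. So in dimension four the index theorem
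holds for generic connections, but not for all. The Appendix constructs the
model families used in Chapter~3.

\smallskip
Several of our tools are borrowed. Localization at a submanifold is due to
Bismut and Lebeau \cite{BL}; see also \cite{Ma}. For a mass acting on a bundle
of finite rank, the limit of the eta invariant is given by the embedding
formula of Bismut and Zhang \cite{BZ}, refined in \cite{DZ,L2}. Our bordism
argument is close in spirit to \cite{DZ,Zh}. Wittmann \cite{W1} constructed
$\heta$ when one simple eigenvalue crosses zero along a hypersurface. Adiabatic
limits in that situation are the subject of her thesis \cite{W2}, and we claim
no priority for that case of Theorem~\ref{adiabatic}. The passage from an
adiabatic limit to an index follows the idea of \cite{LMP}. Besides standard
index theory, we use the adiabatic limit formula for invertible perturbed
families \cite{BC,BS,L1}, which is stated as Theorem~\ref{perturbed}.

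We treat only twisted spin Dirac operators and metrics of exactly the above
form, whereas \cite{V} allows Clifford bundles and lower order terms in the
metric. Our signs are those of \cite{APS,BC}; see \cite{AR} for the comparison
with \cite{V}. Tensor products and commutators are graded, and $\lesssim$ denotes an
inequality up to a constant independent of $t$.

\section{The Geometry of Regular Families}

This Chapter fixes the notation, defines regular families and the operator
$D_\Sigma$, and gives cases in which regularity is generic.

\subsection{Families of Dirac Operators}

Let $B$ be a Riemannian spin manifold with spinor bundle $\Sp$. We assume that
$B$ is closed or has cylindrical ends, the case $\RR\times Y$ included. A
\emph{family} $\cF$ over $B$ consists of a fibre bundle with closed fibres of
dimension $v\geq1$, a horizontal distribution, a vertical metric and spin
structure, and a Hermitian bundle $E$ with unitary connection on the total
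space. All data are translation invariant on the ends.

The twisted spinors on the fibres form a Hilbert bundle $\cH\to B$, with a
unitary connection $\nabla$ and the vertical Dirac operator $D^V$. Both
$\nabla D^V$ and the curvature of $\nabla$ are vertical operators of order at
most one. The Dirac operator of the metric $g_B+t^{-2}g_Z$ is unitarily
equivalent to
\begin{equation}\label{Dt}
\cD_t=D^H+tD^V+t^{-1}T\quad\text{on }L^2(B,\Sp\otimes\cH),\qquad
D^H=\sum_a\cl(e_a)\nabla_{e_a},
\end{equation}
where $T$ is bounded and $D^V$ anticommutes with the $\cl(e_a)$; see
\cite[\S4]{BC}, \cite[Ch.~10]{BGV}. The parameter $t$ is constant, except that
for $B=\RR\times Y$ we also allow a function $t(r)$ with $0\leq t'\leq t$.
Formula (\ref{Dt}) remains valid then, once the volume factor is absorbed.

For $B=Y$ and $\dim M$ odd we write $A_t$ in place of $\cD_t$. On $\RR\times Y$
we have $\cD_t^+=\cl(dr)(\partial_r-A_{t(r)})$, and for $t=e^r$ this agrees
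with $D^+$ on the cusp.

For a Dirac type operator $A$ on a closed manifold and $\delta\notin\spec A$,
put
$$\xi(A)=\tfrac12(\eta(A)+\dim\ker A),\qquad
\xi_\delta(A)=\xi(A)+\sfl(A\to A-\delta).$$
The spectral flow $\sfl$ counts eigenvalues passing from $<0$ to $\geq0$. For
small $\delta>0$ we have $\xi_\delta(A)+\xi_{-\delta}(A)=\eta(A)$. We use the
theorem of \cite{APS} in the following form. If an operator of Dirac type
equals $\cl(dr)(\partial_r-A)$ on a cylindrical end, then its index
$\ind_\delta$ on $e^{\delta r}L^2$ is the integral of the local index density
minus $\xi_\delta(A)$.

\subsection{The Normal Oscillator and the Operator $D_\Sigma$}

\begin{definition}\label{regular}
Let $\Sigma=\{b\in B\mid\ker D^V_b\neq0\}$. The family is \emph{regular} if the
following conditions hold.
\begin{enumerate}
\item[(i)] $\Sigma$ is a submanifold, and $K=\ker D^V$ is a vector bundle over
each of its components.
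\item[(ii)] Let $N$ be the normal bundle of $\Sigma$ and $P$ the projection onto
$K$. For $\nu\in N$, the endomorphism $\Phi_1(\nu)=P(\nabla_\nu D^V)P$ of $K$
satisfies $\Phi_1(\nu)^2=\langle q\nu,\nu\rangle$, where $q$ is a positive
definite symmetric endomorphism of $N$.
\item[(iii)] If a component of $\Sigma$ has codimension $k>0$, then $k+v$ is
even.
\end{enumerate}
\end{definition}

For $B=Y$, condition (iii) says that these components have odd dimension. It is
not used in Chapter~2. The basic examples are a simple eigenvalue crossing zero
along a hypersurface ($v$ odd) and a simple zero of the determinant in
codimension two ($v$ even).

On a tubular neighbourhood $U$ of $\Sigma$, extend $P$ as the spectral
projection of $D^V$ for a small interval around $0$. This extends $K$ to $U$,
with connection $\nabla^K=P\nabla P$ and endomorphism $\Phi=D^V|_K$. We call
$(K,\nabla^K,\Phi)$ the \emph{germ} of the family. Identify $U$ with a disc
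bundle in $N$, and trivialize $\Sp$ and $K$ by parallel transport along normal
geodesics. Then
$$\Phi=\Phi_1(\nu)+\Phi_2(\nu)+O(|\nu|^3),$$
with $\Phi_2$ quadratic in $\nu$. Put $\gamma(\nu)=\Phi_1(q^{-1/2}\nu)$, so
that $\gamma(\nu)^2=|\nu|^2$.

\begin{lemma}[Normal Oscillator]\label{osc}
For $\sigma\in\Sigma$ consider $\cN_t=\sum_j\cl(e_j)\partial_j+t\Phi_1(\nu)$ on
$L^2(N_\sigma,\Sp\otimes K)$. Its kernel is $g_tL_\sigma$, where $g_t$ is the
positive multiple of $\exp(-t\langle q^{1/2}\nu,\nu\rangle/2)$ of norm one.
Here $L\subset\Sp\otimes K|_\Sigma$ is a smooth subbundle, independent of $t$
and invariant under $\cl(T\Sigma)$. On the orthogonal complement of the kernel,
$\cN_t^2\geq ct$ with $c>0$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis with $qe_j=a_j^2e_j$, $a_j>0$. Then
$$\cN_t^2=\sum_j\left(-\partial_j^2+t^2a_j^2\nu_j^2
+ta_j\,\cl(e_j)\gamma(e_j)\right).$$
The $\cl(e_j)\gamma(e_j)$ are commuting selfadjoint involutions, and they
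commute with $\cl(T\Sigma)$. Let $L_\sigma$ be their joint $(-1)$-eigenspace.
It is the lowest eigenspace of the smooth endomorphism
$\sum_j\cl(e_j)\Phi_1(e_j)$, with a gap of $2\min a_j$. The claims follow from
the spectrum of the harmonic oscillator.
\end{proof}

Give $\Sp|_\Sigma$ the connection induced by $\nabla^{T\Sigma}\oplus\nabla^N$,
tensor it with $\nabla^K$, and compress to $L$. This gives a unitary Clifford
connection $\nabla^L$. With $P_L$ the projection onto $L$, define
\begin{equation}\label{DSigma}
D_\Sigma=\cl\circ\nabla^L+m,\qquad
m=P_L\Big(\int_{N_\sigma}t\,\Phi_2(\nu)\,g_t^2\,d\nu\Big)P_L .
\end{equation}
The endomorphism $m$ is independent of $t$ and anticommutes with
$\cl(T\Sigma)$. The operator $D_\Sigma$ depends only on $B$ and the germ. If
$\Sigma=B$, it is the Dirac operator of $B$ twisted by $K$. For the product
family over $\RR\times Y$, the construction gives the operator with positive
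part $\cl(dr)(\partial_r-D_\Sigma)$.

\subsection{Generic Connections}

\begin{proposition}\label{generic}
Fix the metric on $M$. The vertical family over $Y$ is regular for an open
dense set of connections on $E\to M$ in each of the following cases:
\begin{enumerate}
\item[(a)] $Z=S^1$ and $E$ is a line bundle;
\item[(b)] $\dim M=3$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a), the eigenvalues of $D^V_y$ are $(2\pi n+\vartheta(y))/\ell(y)$,
$n\in\ZZ$. Here $\ell$ is the length of the fibre and $e^{i\vartheta}:Y\to U(1)$
is the holonomy of the twisted spinors. The family is regular if $1$ is a
regular value of this map. The condition is open. It is dense by Sard's
theorem, since the holonomy can be multiplied by any constant.

In (b) there is nothing to prove if $v=3$. Let $v=1$. Changing the connection
by $a$ changes $D^V$ by $\cl(a)$. The kernel consists of parallel sections, so
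$a\mapsto P\cl(a)P$ maps onto its Hermitian endomorphisms. Hence the
connections on a fibre with kernel of dimension $j$ form a submanifold of
codimension $j^2$. A generic family over the surface $Y$ avoids these for
$j\geq2$ and is transversal for $j=1$. It is then regular, and these
conditions are open.

Let $v=2$, and suppose that there are nonzero vertical harmonic spinors
$\psi^\pm$ of both chiralities. The map
$a\mapsto\langle\cl(a)\psi^+,\psi^-\rangle$ is complex linear in $a^{0,1}$, and
it is nonzero by unique continuation. So such connections lie in a countable
union of submanifolds of codimension two, and they form a closed set. A generic
family over the circle $Y$ avoids them. Its kernel then has constant dimension.
\end{proof}

\section{Localization at $\Sigma$}

In this Chapter the family is regular. We compare $\cD_t$ with $D_\Sigma$ and
draw the consequences for the operator $D$.

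\subsection{Convergence of the Resolvent}

Write $\|u\|_1=\|\cD_tu\|+\|u\|$. For sections $\psi$ of $L$, let $\|\psi\|_1$
be the $H^1$-norm, which is equivalent to the graph norm of $D_\Sigma$. Let
$\chi$ be a cutoff function with support in $U$, equal to $1$ near $\Sigma$ and
independent of $r$ on the ends. Identify $L^2(U)$ with a subspace of $L^2(N)$
using the square root of the volume density.

The Dirac operator $D^K$ of $U$, twisted by $K$, then satisfies
\begin{equation}\label{taylor}
\begin{gathered}
D^K+t\Phi=\cN_t+D^\parallel+t\Phi_2+\mathcal R,\\
\mathcal R=O(|\nu|^2)\nabla^\perp+O(|\nu|)\nabla^\parallel+O(|\nu|+t|\nu|^3).
\end{gathered}
\end{equation}
Here $\nabla^\perp$ and $\nabla^\parallel$ are the vertical and horizontal
derivatives on $N$, and $D^\parallel=\sum\cl(f_i)\nabla^\parallel_{f_i}$ for an
orthonormal frame $f_i$ of $T\Sigma$. This is the expansion of
\cite[\S8]{BL}. It follows from the Jacobi equation along normal geodesics. The
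mean curvature term from the spin connection cancels the one from the density.
Let $\Pi_t$ be the fibrewise projection onto $\ker\cN_t$.

\begin{lemma}[A Priori Estimates]\label{apriori}
Let $u$ be supported where $\tau\leq t\leq10\tau$, with $\tau$ large, and put
$w=\chi Pu$. Then
$$\|u-w\|\lesssim\tau^{-1}\|u\|_1,\qquad
\|w-\Pi_tw\|\lesssim\tau^{-1/4}\|u\|_1 .$$
\end{lemma}

\begin{proof}
The anticommutator of $D^H$ and $tD^V$ is $\sum\cl(e_a)\nabla_{e_a}(tD^V)$, a
vertical first order operator of size $O(\tau)$. By the Lichnerowicz formula
for $D^H$ and the vertical elliptic estimate,
$$\|(D^H+tD^V)u\|^2\geq\|\nabla u\|^2+\tau^2\|D^Vu\|^2
-C\tau\|u\|\left(\|D^Vu\|+\|u\|\right).$$
Hence
\begin{equation}\label{basic}
\|\nabla u\|+\tau\|D^Vu\|\lesssim\|u\|_1+\tau^{1/2}\|u\| .
\end{equation}
The operator $\chi P$ commutes with $D^V$ and has bounded commutator with
$D^H$. So $\|w\|_1\lesssim\|u\|_1$. Since $\|D^V(u-w)\|\geq c\|u-w\|$, the
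first claim follows from (\ref{basic}) applied to $u-w$.

We have $\|D^Vw\|\geq c\||\nu|w\|$, so (\ref{basic}) gives
$\||\nu|w\|\lesssim\tau^{-1/2}\|u\|_1$. Now apply (\ref{basic}) to $|\nu|w$.
This gives
$$\||\nu|\nabla w\|+\tau\||\nu|^2w\|\lesssim\|u\|_1 .$$
The operator $\cD_t-(D^K+t\Phi)$ is uniformly bounded on sections of
$\Sp\otimes K$. Thus (\ref{taylor}) yields
$\|(\cN_t+D^\parallel)w\|\lesssim\|u\|_1$. The anticommutator of $\cN_t$ and
$D^\parallel$ is $\sum\cl(f_i)\nabla_{f_i}(t\Phi_1)=O(\tau|\nu|)$. Therefore
$$\|\cN_tw\|^2\lesssim\|u\|_1^2+\tau\||\nu|w\|\,\|w\|
\lesssim\tau^{1/2}\|u\|_1^2 ,$$
and the second claim follows from Lemma~\ref{osc}.
\end{proof}

Define $J:L^2(\Sigma,L)\to L^2(B,\Sp\otimes\cH)$ by $J\psi=\chi g_t\psi$, and
put $t_0=\inf t$. Then $J^*J=1+O(e^{-ct_0})$. The map $J$ respects the
gradings. On the ends it commutes with $\cl(dr)$ and with functions of $r$.

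\begin{theorem}[Localization]\label{local}
Let $V$, $V_\Sigma$ be bounded selfadjoint operators with $VJ=JV_\Sigma$. For
large $t_0$,
$$\|(\cD_t+V-i)^{-1}-J(D_\Sigma+V_\Sigma-i)^{-1}J^*\|\leq Ct_0^{-1/4},$$
where $C$ depends only on the family and on bounds for $V$ and $V_\Sigma$.
\end{theorem}

\begin{proof}
We first prove the two estimates
\begin{align}
\|u-JJ^*u\|&\lesssim t_0^{-1/4}\|u\|_1,\label{one}\\
|\langle(\cD_tJ-JD_\Sigma)\psi,u\rangle|&\lesssim
t_0^{-1/4}\|\psi\|_1\|u\|_1.\label{two}
\end{align}
The operators $JJ^*$ and $\cD_tJ-JD_\Sigma$ commute with functions of $r$. If
$t$ is not constant, we use a quadratic partition of unity in $r$ with supports
of length $2$. So we may assume $\tau\leq t\leq10\tau$ on the supports. Since
$JJ^*u=\chi\Pi_tw$, estimate (\ref{one}) follows from Lemma~\ref{apriori} and
the decay of $g_t$.

Put $f=(D^\parallel+t\Phi_2)(g_t\psi)$. Against $g_t$, a factor $|\nu|$ counts
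as $\tau^{-1/2}$ and $\nabla^\perp$ counts as $\tau^{1/2}$. Hence
$\|f\|\lesssim\|\psi\|_1$, and (\ref{taylor}) gives
$$\cD_tJ\psi=\chi f+(1-P)D^HJ\psi+O(\tau^{-1/2}\|\psi\|_1).$$
The middle term has norm $O(\|\psi\|)$ and is orthogonal to $w$. Its pairing
with $u$ is therefore $O(\tau^{-1}\|\psi\|\|u\|_1)$. As $g_t$ is real and has
norm one, $\int g_t\nabla^\parallel g_t\,d\nu=0$; this includes the derivative
in $r$. So $\Pi_tf=g_tD_\Sigma\psi$ by (\ref{DSigma}), and
$$\langle\chi f,u\rangle=\langle f,w\rangle
=\langle JD_\Sigma\psi,u\rangle+\langle f,w-\Pi_tw\rangle .$$
Lemma~\ref{apriori} now proves (\ref{two}).

We conclude as in \cite[Ch.~4]{Po}. Adding $V$ and $V_\Sigma$ does not change
$\cD_tJ-JD_\Sigma$, and it replaces the graph norms by equivalent ones. Let $G$
and $G_\Sigma$ be the two resolvents. By (\ref{two}),
$$JG_\Sigma-GJ=G(\cD_tJ-JD_\Sigma)G_\Sigma=O(t_0^{-1/4}).$$
By (\ref{one}), applied to the range of $G^*$, we have
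$G-GJJ^*=O(t_0^{-1/4})$.
\end{proof}

\begin{corollary}\label{spectra}
For large $t_0$ the following hold.
\begin{enumerate}
\item[(a)] A fixed compact interval that avoids the spectrum of
$D_\Sigma+V_\Sigma$ also avoids that of $\cD_t+V$.
\item[(b)] If both operators are odd and $D_\Sigma+V_\Sigma$ is Fredholm, then
$\cD_t+V$ is Fredholm with the same index.
\end{enumerate}
\end{corollary}

\begin{proof}
By the Stone--Weierstrass theorem,
$F(\cD_t+V)-JF(D_\Sigma+V_\Sigma)J^*\to0$ in norm for every $F\in C_0(\RR)$.
This gives (a). It also shows that the spectral projections for a small
interval $[-a,a]$ are close in norm. So they have the same graded rank, which
gives (b).
\end{proof}

Conjugating $\cD_t^+$ by $e^{\delta r}$ on the ends adds $\delta\,\cl(dr)$,
which commutes with $J$. So the Corollary applies on the weighted spaces too.

\subsection{Consequences for the Cusp}

Fix a smooth function $\varphi>0$ with $0\leq\varphi'\leq\varphi$, equal to
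$e^s$ for $s\leq0$ and constant for $s\geq1$. Let $X_R$ be $X$ with $e^r$
replaced by $e^R\varphi(r-R)$ in the metric. It has a cylindrical end, on which
$t$ takes a constant value $t_R$. Let $\tilde t$ be a function with
$0\leq\tilde t'\leq\tilde t$ which equals $t_R$ for $r\ll0$ and a constant
times $e^r$ for $r\gg0$.

Inserting a piece of the cylinder into the cusp is, up to a diffeomorphism, a
compactly supported change of the metric. We cut inside this piece and use the
relative index theorem \cite{Bu}: exchanging the halves of two Fredholm
operators of Dirac type that agree near a compact separating hypersurface
preserves the sum of the indices. If $\delta\notin\spec A_{t_R}$, the operator
on the cylinder with $t\equiv t_R$ is invertible on $e^{\delta r}L^2$. If
moreover $D^+$ is Fredholm on that space, we obtain
\begin{equation}\label{cut}
\ind_\delta(D)=\ind_\delta(D_{X_R})+\ind_\delta(\cD_{\tilde t}).
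\end{equation}
This formula does not require regularity.

\begin{theorem}[Spectrum and Weighted Index]\label{spectrum}
Let the family over $Y$ be regular, and put $\mu_0=\min|\spec D_\Sigma|$, with
$\mu_0=\infty$ if $\Sigma=\emptyset$.
\begin{enumerate}
\item[(a)] $\spec_{\rm ess}(D)=\{\lambda\in\RR\mid|\lambda|\geq\mu_0\}$.
\item[(b)] If $\delta\notin\spec D_\Sigma$, then $D^+$ is Fredholm on
$e^{\delta r}L^2$, and
$$\ind_\delta(D)=\int_X\Ahat(X)\ch(E)-\lim_{t\to\infty}\xi_\delta(A_t).$$
The integral converges absolutely.
\end{enumerate}
\end{theorem}

\begin{proof}
Far out on the cusp, $D$ agrees with an operator $\cD_t$ on $\RR\times Y$ for
which $t_0$ is as large as we please. The limit operator $D_\infty$ on
$\RR\times\Sigma$ is odd, with square $-\partial_r^2+D_\Sigma^2$. Its spectrum
is $\{|\lambda|\geq\mu_0\}$. If $|\lambda|<\mu_0$, Corollary~\ref{spectra}(a)
shows that $D-\lambda$ is bounded below outside a compact set. So
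$\lambda\notin\spec_{\rm ess}(D)$.

Let $|\lambda|\geq\mu_0$. Choose a unit vector $\psi$ with compact support, far
to the right, such that $\|(D_\infty-\lambda)\psi\|\leq\varepsilon$. Put
$u=(\lambda-i)(\cD_t-i)^{-1}J\psi$. By Theorem~\ref{local},
$$u-J\psi=O(\varepsilon+t_0^{-1/4}),\qquad
(\cD_t-\lambda)u=(\lambda-i)(J\psi-u).$$
Multiply $u$ by a cutoff function of $r$ that equals $1$ on the support of
$\psi$. Letting $\varepsilon\to0$ and $t_0\to\infty$, we get a Weyl sequence
for $D-\lambda$. This proves (a).

In (b), the operator $\cl(dr)(\partial_r-D_\Sigma+\delta)$ is invertible. By
Corollary~\ref{spectra}, $\cD^+_{\tilde t}$ is invertible on $e^{\delta r}L^2$
and $\delta\notin\spec A_{t_R}$ once $R$ is large. So $D^+$ is Fredholm, and
(\ref{cut}) gives
$$\ind_\delta(D)=\int_{X_R}\Ahat(X_R)\ch(E)-\xi_\delta(A_{t_R}).$$
In adapted orthonormal frames, the Levi-Civita connection of
$dr^2+g_Y+t^{-2}g_Z$ has the form
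$\nabla_0+t^{-1}a_1+t^{-2}a_2+(t^{-1})'a_3$, where $\nabla_0$ and the $a_i$ are
pulled back from $M$. The curvature terms containing $dr$ are thus $O(e^{-r})$
on $X$. On $X_R$ they are $O(e^{-R})$ for $R\leq r\leq R+1$ and vanish beyond.
Hence the integral over $X$ converges absolutely and is the limit of the
integrals over $X_R$.
\end{proof}

\section{The Adiabatic Limit and the Index}

We now compute $\lim\xi_\delta(A_t)$. We first show that, up to the eta form,
this limit depends only on the germ of the family. We then replace the family
by a model that extends over a bordism.

\subsection{Eta Forms}

Let $\BB_s=sD^V+\nabla+s^{-1}T_2$ be the Bismut superconnection; $T_2$ is a
$2$-form with values in bounded operators. We write $\ch$ for the Chern form of
a superconnection, with the usual factors of $2\pi i$. For odd $v$ it is the
odd Chern form. Put
$$\ch(\BB_s+ds\,\partial_s)=\ch_s-ds\wedge\alpha_s,\qquad
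\heta^{\,S}=\int_0^S\alpha_s\,ds .$$
By \cite{BC}, \cite[Ch.~10]{BGV}, the integral converges at $s=0$ for every
family, and
\begin{equation}\label{transgression}
d\heta^{\,S}=\ch_0-\ch_S,\qquad\ch_0=\int_Z\Ahat(Z)\ch(E).
\end{equation}
Off $\Sigma$, the forms $\heta^{\,S}$ converge to the eta form $\heta$ as
$S\to\infty$. We define
\begin{equation}\label{etaint}
\int_Y\Ahat(Y)\,\heta:=\lim_{S\to\infty}\int_Y\Ahat(Y)\,\heta^{\,S}.
\end{equation}
The existence of this limit is part of Theorem~\ref{adiabatic}.

Let $Q$ be a smooth family of selfadjoint vertical smoothing operators, odd if
$v$ is even, such that $D^V+Q$ is invertible. Let $\zeta(s)$ vanish for
$s\leq1$ and equal $1$ for $s\geq2$. Replacing $\BB_s$ by $\BB_s+s\zeta(s)Q$
and integrating up to $\infty$ defines a smooth form $\heta_Q$. The fibres may
have several components, with dimensions of equal parity.

\begin{theorem}[Bismut--Cheeger, Bunke--Schick, Liu]\label{perturbed}
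Let $Y$ be closed and the total space of odd dimension. Then
$$\lim_{t\to\infty}\big[\xi(A_t)+\sfl(A_t\to A_t+tQ)\big]
=\int_Y\Ahat(Y)\,\heta_Q .$$
\end{theorem}

For $Q=0$ this is in \cite{BC}. In general it is the combination of
Theorems~0.2 and 0.3 of \cite{L1}, for the trivial group and a point as base.
The Chern--Simons term there tends to zero with $1/t$. See also
\cite[Theorem~3.12]{BS}.

\subsection{Change of Fibre}

\begin{proposition}[Change of Fibre]\label{change}
Let $\cF$, $\cF'$ be regular families over $Y$ with total spaces of odd
dimension. Suppose that they have the same set $\Sigma$ and isomorphic germs.
For $\delta\notin\spec D_\Sigma$, the following limits exist and are equal:
$$\lim_{t\to\infty}\big[\xi_\delta(A_t)-\xi_\delta(A'_t)\big]
=\lim_{S\to\infty}\int_Y\Ahat(Y)\big(\heta^{\,S}-\heta'^{\,S}\big).$$
\end{proposition}

\begin{proof}
Form the disjoint union of $\cF$ and the opposite of $\cF'$. Its total Dirac
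operator is $A_t\oplus(-A'_t)$, and its truncated eta form is
$\heta^{\,S}-\heta'^{\,S}$. In this proof $D^V$, $P$ and $\BB_s$ refer to the
union. Identify the two germs and put
$$Q=\chi\begin{pmatrix}0&1\\1&0\end{pmatrix}\text{ on }K\oplus K,\qquad
Q=0\text{ on }(K\oplus K)^\perp .$$
Then $Q$ anticommutes with $D^V$, and $D^V+Q$ is invertible. We show that both
limits equal $\int_Y\Ahat(Y)\heta_Q$.

\smallskip\noindent\textbf{The spectral flow.}
Put $\mathbb A=(A_t-\delta)\oplus-(A'_t-\delta)$. We claim that, for large $t$,
the operator $\mathbb A+\mu Q$ is invertible for all $0\leq\mu\leq t$.

The anticommutator of $\mathbb A$ and $Q$ is bounded uniformly in $t$, so
$$\|(\mathbb A+\mu Q)u\|^2\geq\|\mathbb Au\|^2+\mu^2\|Qu\|^2-C\mu\|u\|^2 .$$
By Lemma~\ref{apriori}, $\|u\|^2\lesssim\|Qu\|^2+t^{-2}\|\mathbb Au\|^2$. This
proves the claim for $\mu_1\leq\mu\leq t$, with $\mu_1$ independent of $t$. For
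$\mu\leq\mu_1$, define $J$ with a cutoff supported in $\{\chi=1\}$ and apply
Corollary~\ref{spectra}(a). The limit operator is
$$\begin{pmatrix}D_\Sigma-\delta&\mu\\ \mu&-(D_\Sigma-\delta)\end{pmatrix},$$
with square $(D_\Sigma-\delta)^2+\mu^2$. This proves the claim.

At $\mu=t$ the spectral gap is at least $ct$, by (\ref{basic}) for $D^V+Q$. So
$\delta$ can be removed without spectral flow. Thus the bracket in
Theorem~\ref{perturbed} equals $\xi_\delta(A_t)-\xi_\delta(A'_t)$, and the
first limit is $\int_Y\Ahat(Y)\heta_Q$.

\smallskip\noindent\textbf{The forms.}
The Chern form of $\BB_s+\mu Q+ds\,\partial_s+d\mu\,\partial_\mu$ is closed on
$Y\times\{(s,\mu)\}$. Deform the part $s\leq S$ of the path $\mu=s\zeta(s)$
into the segment $\mu=0$, followed by the segment $s=S$, $0\leq\mu\leq S$. The
part $s\geq S$ contributes $o(1)$, since $D^V+Q$ is invertible. By Stokes'
theorem it remains to prove
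\begin{equation}\label{corner}
\int_0^S\!\!\int_Y\big|\Str\big(Qe^{-(\BB_S+\mu Q)^2}\big)\big|\,
d{\rm vol}_Y\,d\mu=O(S^{-1}),
\end{equation}
with the ordinary trace in place of $\Str$ if $v$ is odd. We use a resolvent
expansion, as in \cite{Bi,W1}.

The part of $(\BB_S+\mu Q)^2$ of form degree zero is
$H=S^2(D^V)^2+\mu^2Q^2$. On $U$, for $\mu\leq S$, we have
$H\geq a:=c(S^2|\nu|^2+\mu^2)$. The terms of positive degree, which we call
vertices, are of three kinds:
\begin{itemize}
\item $S[\nabla,D^V]$;
\item vertical operators of order at most one, bounded uniformly in $S\geq1$;
\item the \emph{$\mu$-vertices} $\mu[\nabla,Q]$ and $\mu S^{-1}[T_2,Q]$.
\end{itemize}
Write the exponential as an integral of the resolvent over the contour at
distance $1$ from $[a,\infty[$. Expand the resolvent in a finite Neumann series
in $(z-H)^{-1}$ and the vertices. Where $\chi\neq1$ we have $a\geq cS^2$, and
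the contribution is exponentially small. So let $\chi=1$.

The operator $(z-H)^{-1}$ commutes with $P$. It has norm at most $1$ on the
range of $P$. On the kernel of $P$ it has norm $O((1+|z|)S^{-2})$ as a map from
$L^2$ to the vertical Sobolev space $H^2$. Since $Q=PQP$ has finite rank, each
term of the trace is a product of two kinds of factors. We estimate them up to
powers of $1+|z|$.

The first kind is an excursion from the range of $P$ through its kernel and
back. With $j$ vertices it contains $j-1\geq1$ resolvents on $\ker P$. It is
therefore $O(S^jS^{-2(j-1)})=O(1)$, and $O(\mu/S)$ if one of its vertices is a
$\mu$-vertex.

The second kind is a vertex compressed to the range of $P$. We have
$P[\nabla,Q]P=0$ because the germs are isomorphic, so a compressed $\mu$-vertex
is $O(\mu/S)$. The other compressed vertices have the form
$$\pm S\sum_{j=1}^kd\nu_j\,\Phi_1(e_j)+O(1+S|\nu|),$$
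where $k$ is the codimension of $\Sigma$. A nonzero product contains at most
$k$ of the $1$-forms $d\nu_j$.

Finally, a term without a $\mu$-vertex has trace zero. Indeed, $Q$ exchanges the
two summands of the union, and all other factors preserve them. So the
integrand in (\ref{corner}) is bounded by $S^{k-1}p(S|\nu|,\mu)e^{-a}$ for a
polynomial $p$. Integration over $\nu\in\RR^k$ and over $\mu$ gives
$O(S^{-1})$.
\end{proof}

\subsection{The Local Term on $\Sigma$}

Let $\Sigma\subset B$ have positive codimension, and let $\dim B+v$ be even. Then
$\Sigma$ has even dimension. On the total space of $\pi:N\to\Sigma$ we have the
superconnection $\nabla^K+\Phi_1$. Define a density on $\Sigma$ by
$$\omega=\Big[\Ahat(B)\wedge\pi_*\ch(\nabla^K+\Phi_1)
-\Ahat(\Sigma)\wedge\ch(L/\Sp)\Big]_{\rm top}.$$
Here $\ch(L/\Sp)$ is the relative Chern character of the Clifford module $L$.
The density $\omega$ depends only on the metric of $B$ near $\Sigma$, on
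$\nabla^K|_\Sigma$ and on $\Phi_1$.

We call these data \emph{normalized} if $\Sigma$ is totally geodesic, $q=1$ and
$\gamma$ is parallel. Any data can be deformed to normalized ones, keeping
$\gamma$ and the metric on $N$ fixed. To see this, note that over each
component of $\Sigma$ the triple $(N,K,\gamma)$ has a compact structure group
$G\subset O(k)\times U({\rm rank}\,K)$. Choose a $G$-connection. Near $\Sigma$,
use the metric on $N$ that it defines together with the metric of $\Sigma$.
Then interpolate the metrics, the connections and $q$ linearly.

For a regular family over $Y$, choose such a deformation, constant near the ends
of $[0,1]$. It is to run from normalized data at $0$ to the given data at $1$.
Regard it as data on $Y\times[0,1]$, and put
\begin{equation}\label{cs}
\cs(\Sigma)=\int_{\Sigma\times[0,1]}\omega .
\end{equation}
Theorem~\ref{adiabatic} will show that this is independent of the choices. If
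$\Sigma=Y$, put $\cs(\Sigma)=0$.

\begin{lemma}[Bordism Identity]\label{bordism}
Let $\cF'$ be a model family from Lemma~\ref{models} over a compact spin
manifold $W$, with $\dim W+v$ even. Let $\Sigma_W$ be the support of its
vertical kernel, and let $A'_t$ be its Dirac operator over $\partial W$. For
$\delta\notin\spec D_{\partial\Sigma_W}$ and large $t$,
$$\xi_\delta(A'_t)-\xi_\delta(D_{\partial\Sigma_W})
=\lim_{S\to\infty}\int_{\partial W}\Ahat(\partial W)\,\heta'^{\,S}
+\int_{\Sigma_W}\omega .$$
Moreover, $\omega=0$ wherever the data are normalized.
\end{lemma}

\begin{proof}
Attach cylindrical ends to $W$. By Corollary~\ref{spectra}(b), $\cD_t$ and
$D_{\Sigma_W}$ have the same index on $e^{\delta r}L^2$. Apply the
Atiyah--Patodi--Singer theorem to both. The total space is a Riemannian product
with $S^1$ or $S^2$, so the local term of $\cD_t$ does not depend on $t$. The
endomorphism $m$ adds only $\sum\cl(f_i)\nabla_{f_i}m+m^2$ to the square of
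$\cl\circ\nabla^L$. These terms have Clifford degree at most one, so they
disappear under Getzler's rescaling. We obtain
$$\int_W\Ahat(W)\ch_0-\xi_\delta(A'_t)
=\int_{\Sigma_W}\Ahat(\Sigma_W)\ch(L/\Sp)-\xi_\delta(D_{\partial\Sigma_W}).$$
By (\ref{transgression}),
$$\int_W\Ahat(W)\ch_0=\int_W\Ahat(W)\ch_S
+\int_{\partial W}\Ahat(\partial W)\,\heta'^{\,S}.$$
Near $\Sigma_W$, the superconnection $\BB_S$ is the direct sum of
$\nabla^K+S\Phi$ and a superconnection with invertible part of degree zero. The
latter contributes $o(1)$, and so does the complement of a neighbourhood of
$\Sigma_W$. Substituting $\nu\mapsto\nu/S$ and using dominated convergence, we
find
$$\int_W\Ahat(W)\ch_S\longrightarrow
\int_{\Sigma_W}\Ahat(W)\,\pi_*\ch(\nabla^K+\Phi_1).$$
This proves the identity.

For normalized data, $\Ahat(W)=\Ahat(\Sigma_W)\Ahat(N)$ along $\Sigma_W$. The
Mathai--Quillen formula \cite{MQ} gives
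$$\Ahat(N)\,\pi_*\ch(\nabla^K+\gamma)=C_k\ch(L/\Sp),$$
with a constant $C_k$ depending only on $k$. For odd $k$ one first adds a
trivial line to $N$. To find $C_k$, apply the identity to $W=S^k$, with
$\Sigma_W$ a point and $K$ an irreducible Clifford module. There $L$ has graded
dimension $\pm1$, and the identity says that $\omega=0$. So $C_k=1$.
\end{proof}

\subsection{The Index Theorem}

\begin{theorem}[Adiabatic Limit]\label{adiabatic}
Let $\cF$ be a regular family over $Y$ with $\dim M$ odd. Then the limit
(\ref{etaint}) exists, and for $\delta\notin\spec D_\Sigma$,
$$\lim_{t\to\infty}\xi_\delta(A_t)
=\int_Y\Ahat(Y)\,\heta+\cs(\Sigma)+\xi_\delta(D_\Sigma).$$
\end{theorem}

\begin{proof}
The case $\Sigma=Y$ is known from \cite{BC,Dai}. It also follows by comparison
with the product model at the end of the Appendix, using
Proposition~\ref{change}. So let all components $\Sigma_i$ have codimension
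$k_i>0$.

Let $G_i$ be the structure group of $(N,K,\gamma)$ over $\Sigma_i$, and let
$MG_i$ be the Thom space of the universal $\RR^{k_i}$-bundle over $BG_i$. The
Pontryagin--Thom construction gives a map $Y\to\bigvee MG_i$. The rational
homology of $BG_i$, also with coefficients twisted by a sign, lies in even
degrees. So the reduced rational homology of $MG_i$ lies in degrees
$\equiv k_i$ modulo $2$. Rational spin bordism lies in degrees divisible by
$4$, and $\dim Y-k_i$ is odd by (iii). Hence the class of this map in reduced
spin bordism is torsion.

By transversality there are an integer $l\geq1$, a compact spin manifold $W$
and a submanifold $\Sigma_W\subset W$ with
$$\partial W=lY\sqcup Y',\qquad\partial\Sigma_W=l\Sigma\subset lY,$$
such that $(N,K,\gamma)$ extends over $\Sigma_W$. On the collar $lY\times[0,1]$
use the deformation from (\ref{cs}). On the rest of $\Sigma_W$ use normalized
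data. By Lemma~\ref{bordism}, $\int_{\Sigma_W}\omega=l\cs(\Sigma)$.

Extend these data to a germ $(K,\nabla^K,\Phi)$ along $\Sigma_W$ which is the
given germ near each copy of $Y$. Let $\cF'$ be a model family with this germ.
Over $Y'$ it is invertible. By Theorem~\ref{perturbed}, the contributions of
$Y'$ to the two sides of Lemma~\ref{bordism} agree in the limit $t\to\infty$.
Over each copy of $Y$, compare $\cF'$ with $\cF$ by Proposition~\ref{change}.
Adding these $l$ comparisons to the bordism identity shows that both limits in
the Theorem exist, and that
$$l\Big(\lim_{t\to\infty}\xi_\delta(A_t)-\xi_\delta(D_\Sigma)\Big)
=l\int_Y\Ahat(Y)\,\heta+l\cs(\Sigma).\qedhere$$
\end{proof}

Define the \emph{extended index} by
$$\ind_{\rm ext}(D)=\tfrac12\big(\ind_\delta(D)+\ind_{-\delta}(D)\big),
\qquad\delta>0\text{ small}.$$
This is the normalization produced by the heat supertrace in \cite{Me} and
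\cite[\S3.8]{V}. It is the $L^2$-index if $D_\Sigma$ is invertible.
Theorems~\ref{spectrum} and \ref{adiabatic} together give the main result.

\begin{theorem}[Index Theorem]\label{index}
Let the vertical family at infinity be regular. For
$\delta\notin\spec D_\Sigma$, the operator $D^+$ is Fredholm on
$e^{\delta r}L^2$, and
$$\ind_\delta(D)=\int_X\Ahat(X)\ch(E)-\int_Y\Ahat(Y)\,\heta-\cs(\Sigma)
-\xi_\delta(D_\Sigma).$$
In particular the extended index is finite, and
$$\ind_{\rm ext}(D)=\int_X\Ahat(X)\ch(E)-\int_Y\Ahat(Y)\,\heta-\cs(\Sigma)
-\tfrac12\eta(D_\Sigma).$$
\end{theorem}

Suppose that $\Sigma$ is a hypersurface and $K$ is a line bundle. Then
$\pi_*\ch(\nabla^K+\Phi_1)=\ch(L/\Sp)=\ch(K)$ for a suitable orientation of
$\Sigma$. So
$$\cs(\Sigma)=\int_\Sigma\widetilde A\wedge\ch(K),$$
where $\widetilde A$ is the Chern--Simons form with
$d\widetilde A=\Ahat(Y)|_\Sigma-\Ahat(\Sigma)$. This vanishes if $\Sigma$ is
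totally geodesic or a curve. With Proposition~\ref{generic} we obtain:

\begin{corollary}\label{four}
If $\dim X=4$, then for an open dense set of connections on $E\to M$ the
extended index is finite, and
$$\ind_{\rm ext}(D)=\int_X\Ahat(X)\ch(E)-\int_Y\heta-\tfrac12\eta(D_\Sigma).$$
\end{corollary}

\section{An Operator of Infinite Index}

In this Chapter we show that Corollary~\ref{four} does not hold for all
connections. Let $X=\RR^2\times T^2$, with the metric $dr^2+dy^2+e^{-2r}|dz|^2$
on the cusp. Here $y\in Y=S^1$ and $z\in T^2=\RR^2/(2\pi\ZZ)^2$, and spinors are
periodic in $z$. Let $E$ be the trivial line bundle, with the connection
$d+i(a(y)dz_1+b(y)dz_2)$ on the cusp.

On the Fourier mode $0$ of $T^2$, in a suitable basis,
$$A_t=-i\sigma_3\partial_y+V,\qquad
V=t\begin{pmatrix}0&\overline\Phi\\ \Phi&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},$$
acting on antiperiodic functions of $y$. Here $\Phi=a\pm ib$, with the sign
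fixed by the orientation. On the other modes, $\Phi$ is replaced by $\Phi+n$
with $0\neq n\in\ZZ[i]$. On all modes $V=t\,\partial_tA_t$. We choose a smooth
function $\Phi$ with $|\Phi|<1/2$, vanishing only at $y=0$, such that
\begin{equation}\label{spiral}
\Phi(y)=|y|^{-3}\exp\Big(-\frac1{y^2}+\frac{80\,i}{y}\Big)
\qquad\text{for }0<|y|\leq\frac1{400}.
\end{equation}
Then $\Sigma=\{0\}$. The phase of $\Phi$ winds infinitely often. One should
think of each turn as a vortex carrying a zero mode, as in \cite{JR}.

\begin{theorem}[Infinite Index]\label{infinite}
For this connection, $D$ has closed range,
$$\dim\ker_{L^2}D^+=\infty,\qquad\dim\ker_{L^2}D^-<\infty .$$
Such connections exist in every $C^\infty$-neighbourhood of the trivial
connection on $M$.
\end{theorem}

The proof has two steps: eigenvalues of $A_t$ cross zero only downwards, and
they do so infinitely often. Write $\Phi=\rho e^{i\theta}$ and $A=A_t$. In the
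next two Lemmas a prime denotes $\partial_y$.

\begin{lemma}[Monotonicity]\label{monotone}
For large $t$ and all spinors $u$ on $M$,
$$\|Au\|^2-\langle Vu,u\rangle\geq\tfrac14\|Au\|^2+\|u\|^2 .$$
\end{lemma}

\begin{proof}
First let $u$ belong to the mode $0$ and be supported in $|y|\leq1/400$. Put
$p=y^3/2$ and $\kappa=p\theta'$. Formula (\ref{spiral}) is chosen so that
$$(p\rho)'=\rho,\qquad\kappa=-40y .$$
On the support, $|p|$, $|p'|$ and $|\kappa|$ are at most $1/10$. Consider the
skew operator $\Gamma=p\partial_y+\frac12p'+\frac i2\kappa\sigma_3$. For
$y\neq0$, the gauge transformation $e^{i\theta\sigma_3/2}$ turns $\Gamma$ into
$p\partial_y+\frac12p'$ and $A$ into
$-i\sigma_3\partial_y-\frac12\theta'
+t\rho\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
In this gauge one computes
$$\Gamma A-A\Gamma+\tfrac12(p'A+Ap')=V-\tfrac12\kappa'=V+20 .$$
In the original gauge both sides have smooth coefficients, so the identity also
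holds at $y=0$. Pair it with $u$ and insert $u'=i\sigma_3(A-V)u$. Since
$\re\langle Au,i\sigma_3pAu\rangle=0$, we get
\begin{equation}\label{virial}
\langle Vu,u\rangle+20\|u\|^2=\re\langle Au,i\sigma_3(2pV-\kappa)u\rangle .
\end{equation}
For every $f$ we have
\begin{equation}\label{square}
\|Af\|^2\geq\|Vf\|^2-\int t|\Phi'||f|^2 .
\end{equation}
Take $f=pu$ and use $|p\Phi'|\leq(|1-p'|+|\kappa|)\rho\leq2\rho$. This gives
$\|pVu\|^2\leq\|A(pu)\|^2+2\|pVu\|\|u\|$. Hence
$$\|pVu\|\leq\|A(pu)\|+2\|u\|\leq0.1\|Au\|+2.1\|u\| .$$
So the right side of (\ref{virial}) is at most
$$0.2\|Au\|^2+4.3\|Au\|\|u\|\leq0.7\|Au\|^2+10\|u\|^2 ,$$
and therefore
\begin{equation}\label{margin}
\|Au\|^2-\langle Vu,u\rangle\geq0.3\|Au\|^2+10\|u\|^2 .
\end{equation}

Suppose next that $u$ belongs to another mode, or is supported at a fixed
distance from $y=0$. Then $\|Vu\|\geq ct\|u\|$. By (\ref{square}), the
inequality (\ref{margin}) holds for large $t$, uniformly in the mode, and
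$\|u\|\lesssim t^{-1}\|Au\|$.

For general $u$ in the mode $0$, use a partition $\chi_1^2+\chi_2^2=1$ with
$\chi_1=1$ near $0$ and $\chi_1$ supported in $|y|<1/400$. We have
$$\|Au\|^2=\sum_j\|A\chi_ju\|^2-\sum_j\|\chi_j'u\|^2 .$$
The last sum is $O(t^{-2})(\|Au\|^2+\|u\|^2)$, because the $\chi_j'$ vanish
near $0$. The margin in (\ref{margin}) absorbs it.
\end{proof}

\begin{lemma}[Crossings]\label{crossings}
There are arbitrarily large $t$ with $\ker A_t\neq0$.
\end{lemma}

\begin{proof}
The spinor $(f,\bar f)$ in the mode $0$ is annihilated by $A_t$ exactly when
$f'=-it\overline\Phi\,\bar f$. This is a traceless real linear system on
$\CC=\RR^2$. Its monodromy $M_t$ around $Y$ lies in $SL_2(\RR)$. We need values
of $t$ with ${\rm tr}\,M_t=-2$.

Write $f=|f|e^{i\alpha}$ and $\beta=\theta+2\alpha$. Then
$$\alpha'=-t\rho\cos\beta,\qquad\beta'=\theta'-2t\rho\cos\beta .$$
The function $\rho/|\theta'|$ increases with $|y|$ near $0$. For large $t$,
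define the small number $w>0$ by $2t\rho(w)=|\theta'(w)|$. Then $w\to0$ as
$t\to\infty$.

Outside $[-w,w]$ we have $2t\rho>|\theta'|$. There $\beta$ cannot cross
$2\pi\ZZ$ upwards or $\pi+2\pi\ZZ$ downwards, so it changes by at most $2\pi$.
Along this arc, from $w$ around the circle to $-w$, the phase $\theta$ changes
by $-160/w+O(1)$. So $\alpha$ changes by $80/w+O(1)$. On $[-w,w]$, the change
of $\alpha$ is at most
$$t\int_{-w}^w\rho\,dy=2t\rho(w)p(w)=40w .$$

Thus the translation number of the lift of $M_t$ to the angle $\alpha$ tends to
infinity. It is continuous in $t$. When it is an even multiple of $\pi$, the
matrix $M_t$ has a positive eigenvalue, so ${\rm tr}\,M_t\geq2$. When it is an
odd multiple, ${\rm tr}\,M_t\leq-2$. The claim follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{infinite}]
Let $t(r)$ be large, with $0\leq\partial_rt\leq t$. Integration by parts on
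$\RR\times M$ gives
$$\|\cD^-_tu\|^2=\|\partial_ru\|^2+\|Au\|^2
-\Big\langle\frac{\partial_rt}{t}Vu,u\Big\rangle .$$
By Lemma~\ref{monotone}, this is at least $\|\partial_ru\|^2$, so $\cD^-_t$ is
injective. For $t=e^r$ it is at least $\|u\|^2$. Hence $D^-$ is bounded below
outside a compact set. So it has closed range and a kernel of finite dimension.
Then $D^+$ has closed range too.

Suppose that $\ker D^+$ had finite dimension, so that $D^+$ is Fredholm. By
Lemma~\ref{monotone}, $\langle Vu,u\rangle<0$ for $0\neq u\in\ker A_t$. Thus,
for large $t$, eigenvalues of $A_t$ meet zero only at isolated values of $t$,
and they cross strictly downwards. Apply (\ref{cut}) with $\delta=0$ and
$A_{t_R}$ invertible. Since $\cD^-_{\tilde t}$ is injective,
$$\ind(D)\geq\ind(D_{X_R}).$$
As $R$ grows, $\ind(D_{X_R})$ changes by minus the spectral flow of $A_t$
\cite{APS}. So it increases at every crossing. By Lemma~\ref{crossings} it
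tends to infinity, which is a contradiction.

Finally, replacing $\Phi$ by $\varepsilon\Phi$ only translates $r$ on the mode
$0$. So the proof applies to $\varepsilon\Phi$ for every $0<\varepsilon\leq1$.
\end{proof}

\begin{remark}
Two natural cases lie between Theorems~\ref{index} and \ref{infinite}, and we
do not settle them. The first is that of generic families when $\dim Y\geq4$,
apart from Proposition~\ref{generic}(a). There $\Sigma$ may be singular, or the
kernel may jump above a nonzero generic rank. The second is that of real
analytic families. The function (\ref{spiral}) is flat at $0$, and we do not
know whether an analytic family can have infinite index.
\end{remark}

\appendix
\section{Appendix: Model Families}

Here we realize a given germ by a family with fibre $S^1$ or $S^2$. The gluing
is the direct image construction of Atiyah and Hirzebruch, as in \cite{BZ}. The
use of $S^2$ is the dimensional reduction of \cite{GP}.

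\begin{lemma}\label{models}
Let $W$ be a compact Riemannian spin manifold and $\Sigma_W$ a submanifold of
positive codimension. Let $(K,\nabla^K,\Phi)$ be given near $\Sigma_W$, with
$\Phi$ selfadjoint, vanishing on $\Sigma_W$, and satisfying (ii) and (iii) of
Definition~\ref{regular}. If $v$ is even, let $K$ be graded and $\Phi$ odd.
Assume that all data are products near $\partial W$.

Then there is a regular family over $W$ with this germ, whose vertical kernel is
supported exactly on $\Sigma_W$, and which is a product near $\partial W$. Its
total space is the Riemannian product $W\times S^2$ if $v$ is even, and
$W\times S^1$ if $v$ is odd. Near $\Sigma_W$, its connection $\nabla$ preserves
$K$.
\end{lemma}

\begin{proof}
All choices below are made as products near $\partial W$. Let $U$ be a tubular
neighbourhood of $\Sigma_W$ on which $\Phi$ is invertible off $\Sigma_W$.

Let $v$ be even. Choose $K'\to U$ with $K^-\oplus K'\cong\CC^j$. Put
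$F^-=W\times\CC^j$. Obtain $F^+$ by gluing $K^+\oplus K'$ to the trivial bundle
over $W\setminus\Sigma_W$ by means of $\Phi^+\oplus1$. This map extends to
$\Psi:F^+\to F^-$, which is invertible off $\Sigma_W$. Choose metrics and
connections on $F^\pm$ that are the direct sums near $\Sigma_W$.

On $W\times S^2$ put
$E=(F^+\boxtimes\mathcal O(1))\oplus(F^-\boxtimes\mathcal O(-1))$. Add
$\Psi\beta-(\Psi\beta)^*$ to its connection, where $\beta$ is a nonzero
$SU(2)$-invariant $(0,1)$-form with values in $\mathcal O(-2)$. The invariant
vertical spinors form the bundle
$$F^+\otimes H^0(\mathcal O)\ \oplus\ F^-\otimes H^1(\mathcal O(-2))
\cong F^+\oplus F^-,$$
which is the kernel of $D^V$ for $\Psi=0$. It is preserved by $\nabla$ and
$D^V$. For a suitable constant norm of $\beta$, the operator $D^V$ acts on it as
$\Psi+\Psi^*$. On the orthogonal complement, $D^V$ is invertible if the radius
of $S^2$ is small.

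Let $v$ be odd. Choose $K'\to U$ with $K\oplus K'\cong\CC^j$. Choose a smooth
monotone function $\psi$ with $\psi(\lambda)=\lambda$ near $0$ and
$\psi(\lambda)=\pm1/2$ for $\pm\lambda\geq\varepsilon$. For small
$\varepsilon$, the endomorphism $H=\psi(\Phi)\oplus\frac12$ has only the
eigenvalues $\pm1/2$ outside a smaller tube. Pull $K\oplus K'$ back to
$U\times\RR/2\pi\ZZ$ and add $iH\,dx$ to its connection. For the periodic spin
structure, $D^V=-i\partial_x+H$.

Outside the smaller tube, the gauge transformation $e^{ix(H-1/2)}$ is single
valued and turns $D^V$ into $-i\partial_x+\frac12$. Use it to glue to the
trivial bundle with this vertical operator. Patch the horizontal parts of the
connections by a partition of unity. Near $\Sigma_W$ the Fourier modes
decouple, and the mode $0$ of $K$ is the required germ.
\end{proof}

If $\Sigma=Y$ and $\Phi=0$, no gluing is needed: take $F=K$ and $\Psi=0$, or
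$K'=0$ and $H=0$. Then $D^V$ is parallel, and $\heta'^{\,S}=0$ by the symmetry
of the vertical spectrum. The operator $A'_t$ is the sum of $D_\Sigma$ and an
operator with symmetric spectrum and a gap of order $t$. Hence
$\xi_\delta(A'_t)=\xi_\delta(D_\Sigma)$ for large $t$.

\begin{thebibliography}{LMP}
\bibitem[AR]{AR} P.~Albin, F.~Rochon, \emph{Families index for manifolds with
hyperbolic cusp singularities}, Int. Math. Res. Not. (2009); arXiv:0801.1969.
\bibitem[APS]{APS} M.~F.~Atiyah, V.~K.~Patodi, I.~M.~Singer, \emph{Spectral
asymmetry and Riemannian geometry I, III}, Math. Proc. Cambridge Philos. Soc.
77 (1975), 79 (1976).
\bibitem[BGV]{BGV} N.~Berline, E.~Getzler, M.~Vergne, \emph{Heat kernels and
Dirac operators}, Springer, 1992.
\bibitem[Bi]{Bi} J.-M.~Bismut, \emph{Superconnection currents and complex
immersions}, Invent. Math. 99 (1990).
\bibitem[BC]{BC} J.-M.~Bismut, J.~Cheeger, \emph{$\eta$-invariants and their
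adiabatic limits}, J. Amer. Math. Soc. 2 (1989).
\bibitem[BL]{BL} J.-M.~Bismut, G.~Lebeau, \emph{Complex immersions and Quillen
metrics}, Publ. Math. IH\'ES 74 (1991).
\bibitem[BZ]{BZ} J.-M.~Bismut, W.~Zhang, \emph{Real embeddings and eta
invariants}, Math. Ann. 295 (1993).
\bibitem[Bu]{Bu} U.~Bunke, \emph{A K-theoretic relative index theorem and
Callias-type Dirac operators}, Math. Ann. 303 (1995).
\bibitem[BS]{BS} U.~Bunke, T.~Schick, \emph{Smooth K-theory}, Ast\'erisque 328
(2009).
\bibitem[Dai]{Dai} X.~Dai, \emph{Adiabatic limits, nonmultiplicativity of
signature, and Leray spectral sequence}, J. Amer. Math. Soc. 4 (1991).
\bibitem[DZ]{DZ} X.~Dai, W.~Zhang, \emph{Real embeddings and the
Atiyah--Patodi--Singer index theorem for Dirac operators}, arXiv:math/9903152.
\bibitem[GP]{GP} O.~Garc\'ia-Prada, \emph{Dimensional reduction of stable
bundles, vortices and stable pairs}, Internat. J. Math. 5 (1994).
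\bibitem[GSV]{GSV} D.~Grieser, \'A.~S\'anchez-Hern\'andez, B.~Vertman,
\emph{Analysis on fibred cusp spaces}, arXiv:2507.15467.
\bibitem[JR]{JR} R.~Jackiw, P.~Rossi, \emph{Zero modes of the vortex-fermion
system}, Nuclear Phys. B 190 (1981).
\bibitem[LMP]{LMP} E.~Leichtnam, R.~Mazzeo, P.~Piazza, \emph{The index of Dirac
operators on manifolds with fibered boundaries}, arXiv:math/0609614.
\bibitem[L1]{L1} B.~Liu, \emph{Equivariant eta forms and equivariant
differential K-theory}, Sci. China Math. 64 (2021); numbering as in
arXiv:1610.02311.
\bibitem[L2]{L2} B.~Liu, \emph{Real embedding and equivariant eta forms},
arXiv:1706.07121.
\bibitem[Ma]{Ma} M.~Maridakis, \emph{A localization theorem for Dirac
operators}, arXiv:2110.11654.
\bibitem[MQ]{MQ} V.~Mathai, D.~Quillen, \emph{Superconnections, Thom classes,
and equivariant differential forms}, Topology 25 (1986).
\bibitem[Me]{Me} R.~B.~Melrose, \emph{The Atiyah--Patodi--Singer index
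theorem}, A~K~Peters, 1993.
\bibitem[Mo]{Mo} S.~Moroianu, \emph{Fibered cusp versus $d$-index theory},
arXiv:math/0610723.
\bibitem[Mu]{Mu} W.~M\"uller, \emph{Manifolds with cusps of rank one}, Lecture
Notes in Math. 1244, Springer, 1987.
\bibitem[Po]{Po} O.~Post, \emph{Spectral analysis on graph-like spaces},
Lecture Notes in Math. 2039, Springer, 2012.
\bibitem[V]{V} B.~Vaillant, \emph{Index and spectral theory for manifolds with
generalized fibred cusps}, thesis, Bonn; arXiv:math/0102072.
\bibitem[W1]{W1} A.~Wittmann, \emph{Analytical index and $\tilde\eta$-forms for
Dirac operators with $1$-dimensional kernel over a hypersurface},
arXiv:1503.02002.
\bibitem[W2]{W2} A.~Wittmann, \emph{Eta-forms and adiabatic limits for
fibrewise Dirac operators with varying kernel dimension}, thesis, Freiburg.
\bibitem[Zh]{Zh} W.~Zhang, \emph{Eta invariant and Chern--Simons current},
arXiv:math/0307120.
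\end{thebibliography}

\end{document}
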